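\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\!\left(\genfrac{}{}{0pt}{}{#3}{#4}\,\middle|\,#5\right)}

\begin{document}

\title[Skew orthogonal polynomials as kernel polynomials]
{The classical skew orthogonal polynomials of the two-component log-gas as kernel polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

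\begin{abstract}
The log-gas on the line with charges $+1$ and $+2$ is solved by polynomials which are skew
orthogonal for a combination of the $\beta=1$ and $\beta=4$ inner products. Forrester and Li
expanded them in orthogonal polynomials for the Gaussian, Laguerre, Jacobi and generalised Cauchy
weights, and found the coefficients to be Laguerre, continuous dual Hahn and Wilson polynomials.
We give a short proof of this theorem. The polynomials of even degree are reproducing kernels for
an eigenfunctional of a first order differential operator, and those of odd degree are their
images under the operator. The coefficients are obtained by applying the functional term by term
to the classical polynomials. Neither the $\beta=1$ skew orthogonal polynomials nor any property
of the continuous dual Hahn or Wilson polynomials is required.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Log-gases with two species of charge}
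In Dyson's log-gas picture \cite{Dy62}, the eigenvalues of a $\beta=1$ random matrix ensemble are
unit charges at unit temperature, and those of a $\beta=4$ ensemble are charges of strength two.
Mixtures of the two species were solved on the circle by Forrester \cite{Fo84}, and on the line by
Rider, Sinclair and Xu \cite{RSX}. For $L$ unit charges and $M$ double charges on an interval $I$,
the Boltzmann factor is
\[
\prod_{j=1}^{L}w_1(s_j)\prod_{k=1}^{M}w_2(t_k)^2
\prod_{j<j'}|s_j-s_{j'}|\prod_{k<k'}|t_k-t_{k'}|^4\prod_{j,k}|s_j-t_k|^2 .
\]
Integrating, multiplying by $X^L/(L!\,M!)$ and summing over $L+2M=2N$ defines the partition
function $Z_N(X)$ at fugacity $X$. It is known that
$Z_N(X)=2^N\Pf(\langle z^i,z^j\rangle_X)_{i,j=0}^{2N-1}$ \cite{RSX,FL}, where
$\langle\cdot,\cdot\rangle_X=X^2\langle\cdot,\cdot\rangle_1+\langle\cdot,\cdot\rangle_4$ and
\[
\langle\phi,\psi\rangle_1=\frac12\int_I\!\int_I\sgn(z-s)\,\phi(s)\psi(z)\,w_1(s)w_1(z)\,ds\,dz,
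\qquad
\langle\phi,\psi\rangle_4=\frac12\int_I(\phi\psi'-\phi'\psi)\,w_2^2\,dz .
\]
This formula is the reason for studying $\langle\cdot,\cdot\rangle_X$; it plays no part in our
proof.

\subsection{Skew orthogonal polynomials for the classical weights}
Monic polynomials $Q_n$ of degree $n$ are called skew orthogonal if
\begin{equation}\label{sop}
\langle Q_{2m},Q_{2n}\rangle_X=\langle Q_{2m+1},Q_{2n+1}\rangle_X=0,\qquad
\langle Q_{2m},Q_{2n+1}\rangle_X=u_m\delta_{m,n}.
\end{equation}
They were found for the Gaussian weight in \cite{RSX}. Forrester and Li \cite{FL} found them for
\[
w_1=\sqrt{w/f},\qquad w_2=\sqrt{wf},
\]
with $(w,f)$ any of the four classical pairs in Table \ref{t1}. Their answer is written in terms
of the monic orthogonal polynomials $p_n$ of the bilinear form $(\phi,\psi)=\int_I\phi\psi\,w\,dz$.
We put $h_n=(p_n,p_n)$.

\begin{table}[htbp]
\caption{The classical weights. In the Laguerre and Jacobi cases $a,b>-1$. In the Cauchy case
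$c\in\mathbb C$ and $p=-\operatorname{Re}c$.}\label{t1}
\begin{tabular}{lcccc}\hline\hline
 & $I$ & $w$ & $f$ & $\kappa_n$\\ \hline
Gaussian & $\mathbb R$ & $e^{-z^2}$ & $1$ & $1$\\
Laguerre & $(0,\infty)$ & $z^ae^{-z}$ & $z$ & $1/2$\\
Jacobi & $(-1,1)$ & $(1-z)^a(1+z)^b$ & $1-z^2$ & $n+1+(a+b)/2$\\
Generalised Cauchy & $\mathbb R$ & $(1-iz)^c(1+iz)^{\bar c}$ & $1+z^2$ & $p-n-1$\\
\hline\hline
\end{tabular}
\end{table}

The derivation in \cite{FL}, the only one known to us which covers all four weights, starts from
the $\beta=1$ skew orthogonal polynomials of \cite{AFNvM}, and computes their $\beta=4$ products
from a structure relation. Four linear systems for the unknown expansion coefficients are then
reduced to two three-term recurrences. For each weight in turn, the constants in these are
evaluated, and a rescaling is found which produces a tabulated recurrence of the Askey scheme.

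\subsection{Main results}
We prove the same result without these steps. Fix $N\ge1$, and let $\PP_n$ denote the polynomials
of degree at most $n$. In the Cauchy case assume $p>2N-\frac12$, which is exactly the condition for
$\langle\cdot,\cdot\rangle_X$ to converge on $\PP_{2N-1}$. The last two rows of Table \ref{t1} both
have the form
\[
w=(1-\ep z)^a(1+\ep z)^b,\qquad f=1-\ep^2z^2,
\]
with $\ep=1$ in the Jacobi case and $(\ep,a,b)=(-i,\bar c,c)$ in the Cauchy case. Write
\[
\la=\frac{a+1}2,\qquad \sigma=\frac{a+b+2}2,\qquad (x)_r=x(x+1)\cdots(x+r-1).
\]

\begin{theorem}[Forrester and Li]\label{main}
In the Gaussian case, the Laguerre case, and the Jacobi and Cauchy cases respectively, let
\begin{align}
\al_k&=\frac{4^kk!}{(2k)!}\,L_k^{(-1/2)}(-X^2),\label{aG}\\
\al_k&=\frac1{(2k)!}\,\hyp32{-k,\ \la+X,\ \la-X}{\la,\ \la+\frac12}{1},\label{aL}\\
\al_k&=\frac{\ep^{2k}(2\sigma)_{4k}}{4^k(2k)!\,(b+1)_{2k}}\,
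\hyp43{-k,\ k+\sigma-\frac12,\ \la+\frac X{2\ep},\ \la-\frac X{2\ep}}
{\sigma,\ \la,\ \la+\frac12}{1}.\label{aJ}
\end{align}
Put $\xi_k=\kappa_{2k}\al_k/\kappa_0$ and $\zeta_k=\kappa_{2k-1}h_{2k}/(\kappa_{2k}h_{2k-1})$,
with $\zeta_0=0$. For real $X$ the numbers $\al_0,\dots,\al_{N-1}$ are positive. For every
$X\in\mathbb C$ at which they are nonzero, the polynomials
\begin{equation}\label{Q}
Q_{2m}=\frac1{\al_m}\sum_{k=0}^m\al_k\,p_{2k},\qquad
Q_{2m+1}=\frac1{\xi_m}\sum_{k=0}^m\xi_k\,(p_{2k+1}-\zeta_kp_{2k-1})\qquad(0\le m<N)
\end{equation}
satisfy \eqref{sop}, and
\begin{equation}\label{u}
u_m=\kappa_{2m+1}h_{2m+2}\,\frac{\al_{m+1}}{\al_m},\qquad
\Pf\big(\langle z^i,z^j\rangle_X\big)_{i,j=0}^{2N-1}
=\al_N\prod_{m=0}^{N-1}\kappa_{2m+1}h_{2m+2}.
\end{equation}
\end{theorem}

The series in \eqref{aL} and \eqref{aJ} are, by definition, the continuous dual Hahn polynomial
$\tilde S_k(-X^2;\frac{a+1}2,\frac12,0)$ and the Wilson polynomial
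$\tilde W_k(-\frac{X^2}{4\ep^2};\frac{a+1}2,\frac{b+1}2,\frac12,0)$ which appear in
\cite[\S3]{FL}. We have fixed the overall constant by $\al_0=1$. In the Cauchy case the product
$\kappa_{2N-1}h_{2N}\al_N$ in \eqref{u} is $h_0$ times a rational function of $p$, and it is to be
read as such for $p\le 2N+\frac12$, where the integral $h_{2N}$ diverges.

The idea of the proof is as follows. For a first order differential operator $D$ one has
$\langle\phi,D\psi\rangle_X=(\phi,(X^2-D^2)\psi)$. A linear functional $\ell$ with
$\ell\circ D=X\ell$ annihilates $(X^2-D^2)\psi$. So a polynomial which represents $\ell$ is skew
orthogonal to $D\psi$, and its expansion coefficients are simply $\ell(p_{2k})/h_{2k}$.
Section \ref{s2} makes this precise for all weights at once, and Section \ref{s3} evaluates
$\ell(p_{2k})$. The only facts quoted are the textbook formulas for the Hermite, Laguerre and Jacobi
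polynomials, Euler's beta integral, and Gauss's quadratic transformation.

The operator $-D$ and the identities \eqref{parts} and \eqref{three}, which we reprove, are due to
Adler and van Moerbeke and to Adler, Forrester, Nagao and van Moerbeke; see \cite[\S2.2]{AFNvM}.
Forrester and Li remark that the mixed inner product can be built from this operator and its
inverse, but do not pursue the point. In the Gaussian case the relation
$Q_{2m+1}\propto DQ_{2m}$ is in \cite{RSX}. Our use of $\ell$ is modelled on Christoffel's kernel
polynomials \cite[Ch.~I, \S7]{Ch78}, where $D$ is multiplication by the variable and $\ell$ is
evaluation at a point.

\section{Skew orthogonal polynomials from a reproducing kernel}\label{s2}

\subsection{A first order operator}
Define
\[
D\phi=-\frac{(w_2\phi)'}{w_1}=-f\phi'-\frac{(fw)'}{2w}\,\phi .
\]
Explicitly, with $y=(1-\ep z)/2$,
\begin{equation}\label{D}
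\begin{aligned}
Dz^r&=z^{r+1}-rz^{r-1}&&\text{(Gaussian)},\\
Dz^r&=\tfrac12z^{r+1}-(r+\la)z^r&&\text{(Laguerre)},\\
Dy^r&=2\ep\big((r+\la)y^r-(r+\sigma)y^{r+1}\big)&&\text{(Jacobi and Cauchy)}.
\end{aligned}
\end{equation}
Thus $Dz^n=\kappa_nz^{n+1}+(\text{lower terms})$, with $\kappa_n$ as in Table \ref{t1}. Since
$\kappa_n>0$ for $n\le 2N-2$, the polynomials $1,D1,\dots,D^{2N-1}1$ form a basis of $\PP_{2N-1}$.

\begin{proposition}\label{p1}
For $\phi,\psi\in\PP_{2N-2}$ and $\chi\in\PP_{2N-1}$,
\begin{equation}\label{parts}
\langle\phi,D\psi\rangle_1=(\phi,\psi),\qquad
\langle\phi,\chi\rangle_4=(D\phi,\chi)=-(\phi,D\chi),
\end{equation}
and hence
\begin{equation}\label{key}
\langle\phi,D\psi\rangle_X=X^2(\phi,\psi)+(D\phi,D\psi)=\big(\phi,(X^2-D^2)\psi\big).
\end{equation}
In particular $\langle\phi,D\psi\rangle_X$ is symmetric in $\phi$ and $\psi$.
\end{proposition}

\begin{proof}
The functions $w_2\psi$ and $w_2^2\phi\chi$ vanish at both ends of $I$; in the Cauchy case they are
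$O(|z|^{2N-1-p})$ and $O(|z|^{4N-1-2p})$. Therefore
$-\frac12\int_I\sgn(z-s)(w_2\psi)'(z)\,dz=(w_2\psi)(s)$, and the first identity follows as
$w_1w_2=w$. Also $(D\phi,\chi)+(\phi,D\chi)=-\int_I(w_2^2\phi\chi)'\,dz=0$, while
$(D\phi,\chi)-(\phi,D\chi)=2\langle\phi,\chi\rangle_4$ by the definition of $D$. Taking
$\chi=D\psi$ gives \eqref{key}.
\end{proof}

There are two immediate consequences. First, the symmetry gives
$\langle D^i1,D^{j+1}1\rangle_X=-\langle D^{i+1}1,D^j1\rangle_X$. Repeating this until the exponents
are equal shows that
\begin{equation}\label{parity}
\langle D^i1,D^j1\rangle_X=\pm\langle D^k1,D^k1\rangle_X=0\qquad(i+j=2k,\ \ i,j<2N).
\end{equation}
Second, $(Dp_n,p_j)=-(p_n,Dp_j)$ vanishes for $j=n$ and for $j<n-1$, and equals $-\kappa_{n-1}h_n$
for $j=n-1$. So for $n\le2N-2$, with the last term absent when $n=0$,
\begin{equation}\label{three}
Dp_n=\kappa_n\,p_{n+1}-\kappa_{n-1}\frac{h_n}{h_{n-1}}\,p_{n-1}.
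\end{equation}
By induction $D^n1$ is a combination of $p_n,p_{n-2},\dots$, and thus for $m<N$
\[
E_m:=\spn\{p_0,p_2,\dots,p_{2m}\}=\spn\{1,D^21,\dots,D^{2m}1\}.
\]

\subsection{The kernel polynomials}
Define a linear functional $\ell$ on $\PP_{2N-1}$ by $\ell(D^n1)=X^n$. Equivalently,
\begin{equation}\label{ell}
\ell(1)=1,\qquad \ell(D\phi)=X\ell(\phi)\quad(\phi\in\PP_{2N-2}).
\end{equation}

\begin{proposition}\label{p2}
All assertions of Theorem \ref{main} hold with $\al_k$ defined by
\begin{equation}\label{alpha}
\al_k=\frac{h_0}{h_{2k}}\,\ell(p_{2k}).
\end{equation}
\end{proposition}

\begin{proof}
For $m<N$ let $K_m=\sum_{k=0}^m\al_kp_{2k}\in E_m$. By \eqref{parity},
\[
\langle K_m,K_n\rangle_X=\langle DK_m,DK_n\rangle_X=0 .
\]
By \eqref{alpha}, $K_m$ has the reproducing property $(K_m,\phi)=h_0\,\ell(\phi)$ for $\phi\in E_m$.
If $\psi\in E_{m-1}$ then $(X^2-D^2)\psi\in E_m$, so \eqref{key} and \eqref{ell} give
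\begin{equation}\label{orth}
\langle K_m,D\psi\rangle_X=\big(K_m,(X^2-D^2)\psi\big)=h_0\,\ell\big((X^2-D^2)\psi\big)=0 .
\end{equation}
Hence $\langle K_m,DK_n\rangle_X=0$ for $n<m$, and by symmetry for all $n\ne m$. According to
\eqref{three}, the polynomials \eqref{Q} are $Q_{2m}=K_m/\al_m$ and
$Q_{2m+1}=DK_m/(\kappa_{2m}\al_m)$. This proves \eqref{sop}.

For the normalisation let $m<N-1$. Since $K_m=K_{m+1}-\al_{m+1}p_{2m+2}$, equations \eqref{orth}
and \eqref{key} give
\begin{equation}\label{norm}
\langle K_m,DK_m\rangle_X=\al_{m+1}\,(p_{2m+2},D^2K_m)
=\kappa_{2m}\kappa_{2m+1}h_{2m+2}\,\al_m\al_{m+1},
\end{equation}
which is the formula for $u_m$. For real $X$ the left side is at least $(DK_m,DK_m)$, and this is
positive because $\al_0=1$ makes $K_m$ nonzero. So $\al_0,\dots,\al_{N-1}$ are positive.

The case $m=N-1$ of \eqref{norm} is obtained on replacing $N$ by $N+1$. For the Cauchy weight this
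requires $p>2N+\frac32$. But the left side is built from convergent moments of $w$ by rational
operations with nonzero denominators, so it is analytic in $p>2N-\frac12$, and the identity
continues to that range. Finally, the Pfaffian is unchanged by the unitriangular change of basis
from $z^n$ to $Q_n$, so it equals $u_0u_1\cdots u_{N-1}$, which telescopes.
\end{proof}

\begin{remark}
The intermediate statements of \cite[\S2.2]{FL} for the classical weights were not needed, but they
can be read off. Put $q_n=Dp_{2n}/\kappa_{2n}=p_{2n+1}-\zeta_np_{2n-1}$,
$h_n^{(1)}=h_{2n}/\kappa_{2n}$ and $h^{(4)}_n=\kappa_nh_{n+1}$. Then \eqref{parts} and
\eqref{three} say that
\[
\langle p_{2m},q_n\rangle_1=h^{(1)}_n\delta_{m,n},\qquad
\langle p_{2m},p_{2n+1}\rangle_4=h^{(4)}_{2n}\delta_{m,n}-h^{(4)}_{2m-1}\delta_{m-1,n}.
\]
As \eqref{parity} holds for all $X$, we have $\langle p_i,p_j\rangle_1=\langle p_i,p_j\rangle_4=0$
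for $i+j$ even. The recurrences given in \cite{FL} for $\al_j$ and $\xi_j$ are the equations
$\langle K_{j+1},q_j\rangle_X=0$ and $\langle p_{2j},DK_{j+1}\rangle_X=0$, both of which follow from
\eqref{orth}.
\end{remark}

\section{The classical cases}\label{s3}

It remains to show that \eqref{alpha} agrees with \eqref{aG}--\eqref{aJ}. Let $M_x$ be the linear
functional on polynomials in $v$ with $M_x(v^r)=(\la+x)_r/(2\la)_r$. Whenever $(2\la)_{2r}\neq0$,
\begin{equation}\label{beta}
M_x\big((4v(1-v))^r\big)=\frac{4^r(\la+x)_r(\la-x)_r}{(2\la)_{2r}}
=\frac{(\la+x)_r(\la-x)_r}{(\la)_r(\la+\frac12)_r}.
\end{equation}
Indeed, for real $x$ and $\la>|x|$, $M_x$ is the average for the density proportional to
$v^{\la+x-1}(1-v)^{\la-x-1}$ on $(0,1)$, and \eqref{beta} is Euler's beta integral. Both sides are
rational in $\la$ and $x$, so it holds in general. The formulas quoted below for $p_n$ and $h_n$ can
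be found in \cite[\S\S9.8, 9.12, 9.15]{KLS}.

\subsection{Gaussian case}
Here $h_n/h_0=n!/2^n$, so applying $\ell$ to \eqref{three} gives
$\ell(p_{n+1})=X\ell(p_n)+\frac n2\ell(p_{n-1})$. Since $p_{n+1}=zp_n-\frac n2p_{n-1}$, it follows
that $\ell(p_n)=i^{-n}p_n(iX)$. Now $p_{2k}(z)=(-1)^kk!\,L_k^{(-1/2)}(z^2)$ gives \eqref{aG}.

\subsection{Laguerre case}
Applying $\ell$ to \eqref{D} gives $\ell(z^r)=2^r(\la+X)_r$, that is,
$\ell(z^r)/(2\la)_r=M_X((2v)^r)$. The Laguerre polynomials of even degree are
\[
\frac{h_0}{h_{2k}}\,p_{2k}=\frac1{(2k)!}\sum_{r=0}^{2k}\frac{(-2k)_r}{r!}\,\frac{z^r}{(2\la)_r}.
\]
Therefore, by the binomial theorem,
\[
(2k)!\,\al_k=M_X\big((1-2v)^{2k}\big)=M_X\big((1-4v(1-v))^k\big).
\]
Expanding the last power and using \eqref{beta} gives \eqref{aL}.

\subsection{Jacobi and generalised Cauchy cases}
Put $x=-X/(2\ep)$. Applying $\ell$ to \eqref{D} gives $\ell(y^r)=(\la+x)_r/(\sigma)_r$, that is,
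$\ell(y^r)/(2\la)_r=M_x(v^r)/(\sigma)_r$. The Jacobi polynomials are
\begin{equation}\label{jac}
\frac{h_0}{h_n}\,p_n=C_n\;\hyp21{-n,\ n+2\sigma-1}{2\la}{y},\qquad
C_n=\frac{\ep^n(2\sigma)_{2n}}{2^nn!\,(b+1)_n},
\end{equation}
and the same formula holds for the Cauchy weight (see Appendix \ref{app}). Therefore
\[
\frac{\al_k}{C_{2k}}=M_x\;\hyp21{-2k,\ 2k+2\sigma-1}{\sigma}{v}
=M_x\;\hyp21{-k,\ k+\sigma-\frac12}{\sigma}{4v(1-v)}.
\]
The second step is Gauss's quadratic transformation \cite[\S3.1]{AAR},
\[
{}_2F_1\big(2A,2B;A+B+\tfrac12;v\big)={}_2F_1\big(A,B;A+B+\tfrac12;4v(1-v)\big),
\]
which for $A=-k$, $B=k+\sigma-\frac12$ is an identity between polynomials. Using \eqref{beta} term
by term gives \eqref{aJ}. This completes the proof of Theorem \ref{main}.\qed

\section{Concluding remarks}
The proof accounts for the particular families which occur. In the variable $t=\int dz/f$ one has
$w_2D\phi=-\frac{d}{dt}(w_2\phi)$, so $\ell(\phi)$ is proportional to the Laplace transform
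$\int w_2\phi\,e^{Xt}dt$ when this converges and the boundary terms vanish. In the Jacobi case,
applying $\ell$ to \eqref{jac} is thus an algebraic form of the known fact that the Fourier transform
takes Jacobi polynomials to continuous Hahn polynomials; see Koelink \cite{Ko96}. Iserles and Webb
\cite{IW} use the same transform to study orthogonality for Sobolev inner products, of which
\eqref{key} is an example.

Only even degrees enter \eqref{alpha}. The passage from the second to the third column of
Table \ref{t2} is then a known quadratic transformation \cite[\S2]{Kw}, and this is the origin of the
parameters $\frac12$ and $0$. In Section \ref{s3} we rederived the last two of these transformations
by the beta integral method \cite{KR}.

\begin{table}[htbp]
\caption{The values of $\ell$ as polynomials in the fugacity, up to scaling.}\label{t2}
\begin{tabular}{lll}\hline\hline
Weight & $\ell(p_n)$, in $X$ & $\ell(p_{2k})$, in $X^2$\\ \hline
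Gaussian & Hermite & Laguerre\\
Laguerre & Meixner--Pollaczek & continuous dual Hahn\\
Jacobi, generalised Cauchy & continuous Hahn & Wilson\\
\hline\hline
\end{tabular}
\end{table}

\appendix
\section{The orthogonal polynomials for the generalised Cauchy weight}\label{app}
These are the Routh--Romanovski polynomials, and it is classical that they are Jacobi polynomials of
imaginary argument. For completeness we check \eqref{jac}, with its normalisation, for
$n<p-\frac12$. For both the Jacobi and the Cauchy weight $w$ is proportional to $y^a(1-y)^b$, and
integrating the derivative of $y^{r}(1-y)w$ over $I$ gives, by induction,
\[
(y^r,1)/h_0=(a+1)_r/(a+b+2)_r ,
\]
where $r<2p-1$ in the Cauchy case. If $F$ denotes the right side of \eqref{jac}, then \eqref{jac} is
equivalent to $(F,y^r)/h_0=(-\ep/2)^n\delta_{r,n}$ for $0\le r\le n$. After division by $\ep^n$ these
are identities between rational functions of $a$ and $b$ alone. They hold for $a,b>-1$, and hence
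wherever the denominators $(a+1)_n$, $(b+1)_n$ and $(a+b+2)_{2n}$ are nonzero. This is so at
$(a,b)=(\bar c,c)$, where each of their linear factors has negative real part.

\begin{thebibliography}{99}

\bibitem{AFNvM}
M.~Adler, P.~J. Forrester, T.~Nagao and P.~van Moerbeke.
Classical skew orthogonal polynomials and random matrices.
\emph{J. Stat. Phys.}, 99:141--170, 2000.

\bibitem{AAR}
G.~E. Andrews, R.~Askey and R.~Roy.
\emph{Special Functions}. Cambridge University Press, 1999.

\bibitem{Ch78}
T.~S. Chihara.
\emph{An Introduction to Orthogonal Polynomials}. Gordon and Breach, 1978.

\bibitem{Dy62}
F.~J. Dyson.
Statistical theory of the energy levels of complex systems. I.
\emph{J. Math. Phys.}, 3:140--156, 1962.

\bibitem{Fo84}
P.~J. Forrester.
An exactly solvable two component classical Coulomb system.
\emph{J. Austral. Math. Soc. Ser. B}, 26:119--128, 1984.

\bibitem{FL}
P.~J. Forrester and S.-H. Li.
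Classical skew orthogonal polynomials in a two-component log-gas with charges $+1$ and $+2$.
\emph{Adv. Math.}, 383:107678, 2021. Section numbers refer to arXiv:1910.08882.

\bibitem{IW}
A.~Iserles and M.~Webb.
Sobolev-orthogonal systems with tridiagonal skew-Hermitian differentiation matrices.
arXiv:2206.07560, 2022.

\bibitem{KLS}
R.~Koekoek, P.~A. Lesky and R.~F. Swarttouw.
\emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}. Springer, 2010.

\bibitem{Ko96}
H.~T. Koelink.
On Jacobi and continuous Hahn polynomials.
\emph{Proc. Amer. Math. Soc.}, 124:887--898, 1996.

\bibitem{Kw}
T.~H. Koornwinder.
Quadratic transformations for orthogonal polynomials in one and two variables.
arXiv:1512.09294, 2015.

\bibitem{KR}
C.~Krattenthaler and K.~Srinivasa Rao.
Automatic generation of hypergeometric identities by the beta integral method.
\emph{J. Comput. Appl. Math.}, 160:159--173, 2003.

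\bibitem{RSX}
B.~Rider, C.~D. Sinclair and Y.~Xu.
A solvable mixed charge ensemble on the line: global results.
\emph{Probab. Theory Related Fields}, 155:127--164, 2013.

\end{thebibliography}

\end{document}
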